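\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\MM}{{\cal M}}
\newcommand{\NN}{{\cal N}}
\newcommand{\DD}{{\cal D}}
\newcommand{\HH}{{\cal H}}
\newcommand{\gl}{\mathfrak{g}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Convergent Perturbation Theory for the Two Dimensional BF Model on an Arbitrary Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the model $Tr\int\vf F$ in the Landau gauge, without a ghost mass, on an oriented surface of any topology and with any metric. We show that its vertex functional, with all BRS sources, equals the classical action, so that there are no anomalies. The Green functions are ultraviolet and infrared finite, and their perturbation series converges. We determine the radius of convergence exactly and find that it is the same on every surface. For pointlike insertions of $\vf$ we prove the absolute convergence of all tree diagrams, with bounds independent of the surface and of the points.
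\end{abstract}

\section{Introduction}

The action $Tr\int\vf F$ occurs in several parts of two dimensional physics. It is the zero coupling limit of Yang--Mills theory \cite{witten}, and for the group $SO(1,2)$ it describes Jackiw--Teitelboim gravity \cite{cw}. Blasi and Maggiore \cite{bm} showed by algebraic renormalization that this BF model, in flat space and in the Landau gauge, has neither counterterms nor anomalies. Zerrouki \cite{zer} extended the proof to curved backgrounds. That result has three limitations. It presupposes a subtraction scheme, and is therefore confined to topologically trivial, asymptotically flat surfaces. It requires a ghost mass, whose removal is left open. Finally, it concerns each order of perturbation theory separately.

More has been learned since. Losev, Mnev and Youmans \cite{lmy} showed that on the plane, and on the sphere with suitable insertions, the loops cancel in correlators of elementary fields, and they established the convergence of individual tree integrals by power counting. On compact surfaces, configuration space and gluing methods give finite formal series \cite{kont,bcm,im}. The tree expansion with point sources on the plane was studied in \cite{ai}, and exponential bounds for Kontsevich's graphs on the half plane were found in \cite{ads}. We know of no result that covers general open surfaces, or that controls the sum of the series on surfaces of arbitrary topology.

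Here we remove all three limitations. The surface may be open, incomplete and of infinite genus. Let $\kappa$ be the largest value of $|[X,Y]|$ on unit vectors of the Lie algebra, and let $G$ be the scalar Green function. We prove the following.

\medskip\noindent
(I) With a cutoff that acts at both short and long distances, the vertex functional is exactly the classical action, the BRS sources included (Theorem \ref{loops}).

\medskip\noindent
(II) All Green functions have limits when the cutoff is removed, and their series converges (Theorem \ref{conv}). For a source $J$ of $\vf$ it converges whenever
\begin{equation}
\iint J^a(x)\,G(x,y)\,J^a(y)\;\le\;\frac{2\pi}{\kappa^2},
\end{equation}
and on no surface can this constant be increased (Theorem \ref{radius}).

\medskip\noindent
(III) A tree integral with $n$ pointlike insertions of $\vf$ converges absolutely and is bounded by $2^{1-n}$, wherever the points are. The series converges for every measure $J$ of total variation at most $1/\kappa$ (Theorem \ref{points}).

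\medskip
The cancellation of the gauge and ghost determinants is a familiar idea \cite{tft,lmy}, and (I) extends it to the full action of \cite{zer}. Our main results are (II) and (III). They hold because, in two dimensions, the cubic vertex is a Jacobian of scalar potentials, and Jacobians obey estimates that do not depend on the surface. As is usual in perturbation theory, zero modes are not integrated over. Harmonic one--forms are kept as background fields, and constant scalar modes, where present, are fixed by a normalization.

In section 2 we define the model and the cutoff. Section 3 deals with loops and anomalies. Section 4 contains the two Jacobian estimates, and in section 5 we use them to sum the series.

\section{The model and its regularization}

Let $\MM$ be a connected oriented surface without boundary, with any Riemannian metric.\footnote{We write $\Delta u=d*du$, which is a two--form, and $[\alpha\wedge\beta]^a=f^{abc}\alpha^b\wedge\beta^c$. Brackets $\la\;\ra$ contract colour indices. The symbol $\|\cdot\|_2$ is the $L^2$ norm and $\|\cdot\|_1$ is the total variation. Note that $*\alpha\wedge*\beta=\alpha\wedge\beta$ for one--forms.} The fields take values in a non--abelian compact Lie algebra $\gl$ with an invariant scalar product. For $f^{abc}=\ve^{abc}$ one has $\kappa=1$. We take the total action of \cite{zer} with the ghost mass and its four auxiliary sources set to zero:
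\begin{align}
\Sigma=\int_\MM d^2x\,\Big(&\tfrac12\ve^{\mu\nu}\vf^aF^a_{\mu\nu}
-\sqrt g\,g^{\mu\nu}\big(\pa_\mu b^aA^a_\nu+\pa_\mu\bar c^a(D_\nu c)^a\big)
-\hat k^{\mu\nu}\pa_\mu\bar c^aA^a_\nu\nonumber\\
&-\Omega^{a\mu}(D_\mu c)^a+\tfrac12f^{abc}L^ac^bc^c+f^{abc}\rho^ac^b\vf^c\Big).
\label{action}
\end{align}
Here $F=dA+\frac12[A\wedge A]$. The BRS transformations are
\begin{equation}
sA=-Dc,\quad s\vf=[c,\vf],\quad sc=\tfrac12[c,c],\quad s\bar c=b,\quad sg_{\mu\nu}=\hat g_{\mu\nu},
\end{equation}
with $sb=s\hat g_{\mu\nu}=0$. The density $\hat k^{\mu\nu}=s(\sqrt g\,g^{\mu\nu})$ is symmetric, and in two dimensions it is traceless. The sources $\Omega$, $\rho$ and $\hat k$ are odd, while $L$ is even.

We first specify the propagators. One calls $\MM$ {\it hyperbolic} if for each compact set $Z$
\begin{equation}
\|u\|_{L^2(Z)}\le C_Z\|du\|_2
\label{poinc}
\end{equation}
holds for all $u\in C_0^\infty(\MM)$, and {\it parabolic} otherwise. Discs are hyperbolic, whereas the plane and all closed surfaces are parabolic. In the hyperbolic case we put $\varpi=0$. In the parabolic case we choose a smooth two--form $\varpi\ge0$ of compact support and integral one. In both cases let
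\begin{equation}
\DD=\Big\{u-\textstyle\int u\varpi\;:\;u\in C_0^\infty(\MM)\Big\}.
\end{equation}
Then (\ref{poinc}) holds on $\DD$, in the parabolic case by Poincar\'e's inequality. The completion of $\DD$ for the scalar product $(u,v)=\int du\wedge*dv$ is a Hilbert space $H$ of functions, with norm $\|u\|=\|du\|_2$. We use the same notation for $H\otimes\gl$.

For a smooth two--form $\sigma$ of compact support, define $G\sigma\in H$ by $(G\sigma,u)=\int u\sigma$. Then
\begin{equation}
-\Delta G\sigma=\sigma-\varpi\textstyle\int\sigma .
\end{equation}
We use the following standard facts of potential theory \cite{sario}.

\medskip\noindent
(a) On a parabolic surface, a harmonic function with finite Dirichlet integral is constant.

\noindent
(b) $G$ has a symmetric kernel $G_p(x)=G(x,p)$, smooth for $x\ne p$. Up to a constant, $G_p$ is the sum of a smooth element of $H$ and of $-\frac1{2\pi}\log|x-p|$ cut off to an arbitrarily small conformal chart around $p$.

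\noindent
(c) By the maximum principle, $G\sigma$ is bounded, and $\sup_p\int_Z|dG_p|<\infty$ for each compact $Z$.

\medskip
The square integrable one--forms split orthogonally as $dH\oplus*dH\oplus\HH$, where $\HH$ consists of harmonic forms. Accordingly we write
\begin{equation}
A=h+d\alpha-*d\psi,\qquad h\in\HH\otimes\gl .
\end{equation}
The free action is $(\vf,\psi)-(b,\alpha)-(\bar c,c)$, so that all three propagators are given by $G$. The zero mode $h$ is kept as a background field.

To generate the Green functions we add to $\Sigma$ the terms
\begin{equation}
\int_\MM\la J_A\wedge*A+J_c\,c+J_{\bar c}\,\bar c+J_b\,b-J\vf\ra .
\end{equation}
All sources, those in (\ref{action}) included, are smooth and compactly supported. The odd ones take values in a Grassmann algebra with finitely many generators. Since $b$ enters no vertex, an $A$--$b$ line always ends on $J_b$ and needs no regularization. Its only effect is to set $\alpha=GJ_b$. Thus
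\begin{equation}
A=a-*d\psi,\qquad a=h+dGJ_b,\qquad da=0.
\label{back}
\end{equation}

As a cutoff we choose a finite dimensional subspace $V\subset\DD$ and let the quantum fields $\vf,\psi,c,\bar c$ range over $V\otimes\gl$. This replaces $G$ by $PG$ on their lines, where $P$ is the orthogonal projection on $V$. Every diagram is then a finite sum. By {\it removing the cutoff} we mean taking any sequence of such subspaces for which $P\to1$ strongly. We denote by $W_V$ the generating functional of connected diagrams, and by $\Gamma_V$ the vertex functional, whose external legs are arbitrary smooth test fields.

\section{Loop and anomaly analysis}

\begin{theorem}\label{loops}
For every surface and every cutoff, $\Gamma_V=\Sigma$. Consequently only trees contribute to $W_V$.
\end{theorem}

\begin{proof}
Every internal line has exactly one end on a leg $\vf$ or $\bar c$, and every vertex has at most one such leg. A connected diagram therefore has no more internal lines than vertices, and so at most one loop. The one--particle irreducible loops sum to a multiple of $\log{\rm Ber}\,{\cal K}$. Here ${\cal K}$ is the matrix of mixed second derivatives of $\Sigma$ with respect to $(\vf,\bar c)$ and $(\psi,c)$, in an arbitrary smooth background. After a change of sign of its second row, (\ref{action}) gives
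\begin{equation}
{\cal K}=\begin{pmatrix}N&R\\ C&M\end{pmatrix},
\end{equation}
where the blocks are the following bilinear forms on $V\otimes\gl$:
\begin{align}
M(u,v)&=(u,v)+\textstyle\int\la du\wedge*[A,v]\ra,\nonumber\\
N(u,v)&=(u,v)-\textstyle\int\la u,[A\wedge*dv]\ra,\nonumber\\
R(u,v)&=\pm\textstyle\int d^2x\,f^{abc}\rho^au^bv^c,\\
C(u,v)&=\pm\textstyle\int f^{abc}c^a\,du^b\wedge dv^c\pm\int d^2x\,\hat k^{\mu\nu}\pa_\mu u^a(*dv^a)_\nu .\nonumber
\end{align}
The signs in $R$ and $C$ will play no role.

The antisymmetry of $f^{abc}$ gives $N=M^T$ and $R^T=-R$. It also shows that the first term of $C$ is symmetric. So is the second, because a symmetric traceless $2\times2$ matrix remains symmetric when multiplied by a rotation through a right angle. Hence
\begin{equation}
{\rm Ber}\,{\cal K}=\frac{\det(M^T-RM^{-1}C)}{\det M}=\det(1-\tilde RC),\qquad \tilde R=(M^{-1})^TRM^{-1}.
\end{equation}
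The matrix $\tilde R$ is antisymmetric, $C$ is symmetric, and both have odd entries. In each term of ${\rm tr}(\tilde RC)^n$, reverse the order of the $2n$ odd factors. This gives a sign $(-1)^n$, and transposing the matrices gives another. Therefore ${\rm tr}(\tilde RC)^n={\rm tr}(C\tilde R)^n$. On the other hand, moving the first $C$ past the other $2n-1$ factors gives ${\rm tr}(C\tilde R)^n=-{\rm tr}(\tilde RC)^n$. All these traces vanish, and ${\rm Ber}\,{\cal K}=1$.
\end{proof}

It follows that $\Gamma_V$ does not depend on $V$ and obeys every functional identity obeyed by $\Sigma$. This applies to the Slavnov identity, to the ghost and antighost equations, and to the Ward identities for diffeomorphisms and local supersymmetry of \cite{zer}, all at zero mass. There are no anomalies and no radiative corrections to the vertex functions, not even finite ones.

Let us explain why we avoid the ghost mass. On the plane, the ghost propagator $1/(k^2+m^2)$ of \cite{bm,zer} spoils the cancellation. It leaves a transverse self--energy of $A$ proportional to $f^{acd}f^{bcd}\,\Pi_m(k)$, where
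\begin{align}
\Pi_m(k)&=\int\frac{d^2p}{(2\pi)^2}\Big[\frac{p_\perp^2}{(p^2+m^2)((p+k)^2+m^2)}-\frac{p_\perp^2}{p^2(p+k)^2}\Big]\nonumber\\
&=-\frac1{8\pi}\int_0^1dx\,\log\Big(1+\frac{m^2}{x(1-x)k^2}\Big).
\end{align}
Attaching two $A$--$\vf$ lines, we find that the one--loop expectation of the observable $\vf^a\vf^a$ is proportional to $\int d^2k\,\Pi_m(k)/k^2$. This diverges at $k=0$ for every $m>0$. Thus the mass cannot be removed from this observable after the infinite volume limit has been taken. With our cutoff the same expectation is zero.

\section{Estimates for Jacobians}

For $A=-*d\psi$ the curvature is
\begin{equation}
F=-\Delta\psi+\tfrac12[d\psi\wedge d\psi].
\label{curv}
\end{equation}
We estimate the Jacobian in (\ref{curv}) in two norms, one adapted to smeared sources and one to point sources.

For $u,v,w\in\DD\otimes\gl$ put
\begin{equation}
\tau(u,v,w)=-\int_\MM\la u,[dv\wedge dw]\ra .
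\end{equation}
By Stokes' theorem $\tau$ is totally symmetric, and it is unchanged when constants are added to its arguments. The next lemma is a version of Wente's inequality \cite{wente}. For scalar functions, the best constant and its independence of the surface were obtained from the isoperimetric inequality by Ge \cite{ge} and Topping \cite{top}. We adapt their argument to a general $\gl$.

\begin{lemma}\label{wente}
On every surface, the norm of the trilinear form $\tau$ is $K=\kappa/\sqrt{8\pi}$, and $\tau(u,u,u)$ comes arbitrarily close to $K$ on unit vectors of $\DD\otimes\gl$.
\end{lemma}

\begin{proof}
A symmetric multilinear form on a Euclidean space attains its norm on the diagonal \cite{banach}. It is thus enough to bound $\tau(u,u,u)$. The map $u$ is constant outside a compact set, so it defines a compactly supported integral two--cycle $Y$ in $\gl$. Its mass satisfies ${\bf M}(Y)\le\frac12\|u\|^2$. By Almgren's isoperimetric theorem \cite{almgren}, valid in any codimension, $Y$ bounds an integral three--current $X$ with
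\begin{equation}
{\bf M}(X)\le\frac{{\bf M}(Y)^{3/2}}{6\sqrt\pi}.
\end{equation}
On $\gl$ consider $\beta=f^{abc}\xi^a\,d\xi^b\wedge d\xi^c$. The value of $d\beta$ on three orthonormal vectors is at most $6\kappa$. Hence
\begin{equation}
|\tau(u,u,u)|=|Y(\beta)|=|X(d\beta)|\le6\kappa\,{\bf M}(X)\le K\|u\|^3 .
\end{equation}

For the converse, choose orthonormal $e_1,e_2,e_3\in\gl$ with $\la e_1,[e_2,e_3]\ra=\kappa$, and let $u$ be the inclusion of the unit sphere in their span. Then $\|u\|^2=8\pi$ and $|\tau(u,u,u)|=8\pi\kappa=K\|u\|^3$. Since a point has zero capacity, $u$ can be approximated in the Dirichlet norm by smooth maps that are constant near the north pole. We subtract the constant and carry these maps conformally into a coordinate disc of $\MM$. This changes neither $\tau$ nor the norm. The sign is adjusted by $u\to-u$.
\end{proof}

Consequently $(B(u,v),w)=\tau(u,v,w)$ defines a symmetric bilinear map on $H\otimes\gl$, with
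\begin{equation}
\|B(u,v)\|\le K\|u\|\,\|v\| .
\end{equation}

Point sources have infinite energy and require a different estimate.

\begin{lemma}\label{lone}
For smooth real functions $u,v$ on a closed oriented surface $\NN$ of any genus,
\begin{equation}
\|du\wedge dv\|_1\le\tfrac18\,\|\Delta u\|_1\,\|\Delta v\|_1 .
\label{l1}
\end{equation}
\end{lemma}

For logarithms of moduli of meromorphic functions, such a bound is known from the theory of amoebas \cite{pr,mik}; see also \cite{kri}. The mechanism of our proof is Serre's compensated integrability \cite{serre}, applied to the image of the energy tensor under the map $(u,v)$. We give a direct argument.

\begin{proof}
Split $-\Delta u=\sigma_+-\sigma_-$ and $-\Delta v=\sigma'_+-\sigma'_-$ into positive and negative parts. The forms $\sigma_\pm$ have integral $m=\frac12\|\Delta u\|_1$, and the forms $\sigma'_\pm$ have integral $m'=\frac12\|\Delta v\|_1$. Put
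\begin{equation}
\Phi=(u,v),\qquad p=du\wedge*du,\quad q=du\wedge*dv,\quad r=dv\wedge*dv .
\end{equation}
Let $\Theta$ be the distribution function of a centred Gaussian of variance $\ve$, and let $\delta_\ve(x)=\Theta'(x_1)\Theta'(x_2)$. For $x\in\mathbb R^2$ define
\begin{equation}
S(x)=\int_\NN\Theta(x_2-v)\Big[\Theta'(x_1-u)\,p+\Theta(x_1-u)\,\sigma_++\big(1-\Theta(x_1-u)\big)\sigma_-\Big].
\end{equation}
Green's formula gives $\int\Theta(x_1-u)(\sigma_+-\sigma_-)=-\int\Theta'(x_1-u)\,p$. The square bracket is therefore a nonnegative form of integral $m$, and $0\le S\le m$. We differentiate $S$, and in $\pa_1S$ we apply Green's formula to $\int\Theta(x_2-v)\Theta'(x_1-u)\Delta u$. The terms with $\Theta''$ cancel, and we find
\begin{equation}
\pa_1S=-\int_\NN\delta_\ve(x-\Phi)\,q,\qquad \pa_2S\ge\int_\NN\delta_\ve(x-\Phi)\,p .
\end{equation}
One more application of Green's formula yields
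\begin{align}
mm'&\ge\int_\NN S(\Phi)(\sigma'_+-\sigma'_-)=\int_\NN\big(\pa_1S(\Phi)\,q+\pa_2S(\Phi)\,r\big)\nonumber\\
&\ge\iint_{\NN\times\NN}\delta_\ve\big(\Phi(w)-\Phi(z)\big)\big[p(z)r(w)-q(z)q(w)\big].
\label{double}
\end{align}

As $\delta_\ve$ is even, we may symmetrize the last bracket in $z$ and $w$. Regard $p,q,r$ and $j=|du\wedge dv|$ as densities. They satisfy $pr=q^2+j^2$, so
\begin{equation}
\tfrac12\big[p(z)r(w)+p(w)r(z)\big]\ge\sqrt{pr(z)}\sqrt{pr(w)}\ge q(z)q(w)+j(z)j(w).
\end{equation}
Let $n(x)$ be the number of preimages of $x$ under $\Phi$. By the area formula, (\ref{double}) implies
\begin{equation}
mm'\ge\iint\delta_\ve(x-y)\,n(x)n(y)\,d^2x\,d^2y .
\end{equation}
As $\ve\to0$ the right hand side increases to $\int n^2$, by Plancherel's theorem. The map $\Phi$ has degree zero, so $n$ is even almost everywhere and $2n\le n^2$. Thus $\|du\wedge dv\|_1=\int n\le\frac12mm'$.
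\end{proof}

\begin{lemma}\label{kernel}
For all points $p,q\in\MM$,
\begin{equation}
\int_\MM|dG_p\wedge dG_q|\le\gamma,
\label{gam}
\end{equation}
where $\gamma=\frac14$ if $\MM$ is hyperbolic and $\gamma=\frac12$ if it is parabolic. Moreover $\int dG_p\wedge dG_q=0$.
\end{lemma}

\begin{proof}
We may assume $p\ne q$. By Fatou's lemma it suffices to bound $\|dG\sigma\wedge dG\sigma'\|_1$ for smooth, compactly supported $\sigma,\sigma'\ge0$ of integral one. If $\MM$ is closed, this follows from (\ref{l1}) and $\|\sigma-\varpi\|_1\le2$. Otherwise we exhaust $\MM$ by relatively compact domains $\MM_k$ with analytic boundary, containing all the supports. The double $\NN_k$ of $\MM_k$ is a closed Riemann surface.

In the hyperbolic case, let $u_k$ be the odd function on $\NN_k$ whose source is $\sigma$ minus its mirror image. Define $v_k$ from $\sigma'$ in the same way. By symmetry and (\ref{l1}),
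\begin{equation}
\int_{\MM_k}|du_k\wedge dv_k|\le\tfrac12\cdot\tfrac18\cdot2\cdot2=\tfrac14 .
\end{equation}
On $\MM_k$ the function $u_k$ is the orthogonal projection of $G\sigma$ on $H^1_0(\MM_k)$. It therefore converges to $G\sigma$ in $H$, and the bound passes to the limit.

In the parabolic case, solve $-\Delta u_k=\sigma-\varpi$ on $\NN_k$ with $\int u_k\varpi=0$, and define $v_k$ likewise. Then (\ref{l1}) gives the bound $\frac12$. Poincar\'e's inequality on $\MM_1$ gives $\|du_k\|_2^2=\int u_k\sigma\le C\|du_k\|_2$, with $C$ independent of $k$. By elliptic regularity a subsequence converges locally, with its derivatives, to a solution of finite energy. By (a) this solution is $G\sigma$, and Fatou's lemma applies again.

The last assertion follows from the decomposition (b), from Stokes' theorem, and from the orthogonality of $dH$ and $*dH$.
\end{proof}

The constants $\frac14$ and $\frac18$ cannot be lowered. Indeed, for the planar propagator $-\frac1{2\pi}\log|z-p|$ the integrand of (\ref{gam}) is $(2\pi)^{-2}|d\arg(z-p)\wedge d\arg(z-q)|$. The two angles map each half plane bounded by the line $pq$ onto a triangle of area $\pi^2/2$, so the integral equals $\frac14$. Letting $q\to p$ and rescaling, one approaches this value on every hyperbolic surface.

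\section{Convergence analysis}

To include the background $a$ of (\ref{back}), we measure its size by
\begin{equation}
\lambda(a)=\kappa\,\sup\big\{\|ua\|_2\;:\;u\in\DD,\ \|u\|=1\big\}.
\end{equation}
This is finite for $a=dw$ with $w=G\sigma$ and $\sigma$ smooth of compact support. To see it, test the equation for $w$ against $wu^2$ and use (c) and (\ref{poinc}):
\begin{equation}
\|u\,dw\|_2^2=-\int wu^2\Delta w-2\int wu\,du\wedge*dw\le C\|u\|^2+C\|u\|\,\|u\,dw\|_2 .
\end{equation}
A smooth one--form of compact support differs from its projection on $\HH$ by terms $dG\sigma$ and $*dG\sigma'$. Hence $\lambda(h)$ is finite on a dense subspace of $\HH$, and on all of $\HH$ when $\MM$ is closed.

\begin{theorem}\label{conv}
Put $\lambda=\lambda(a)$ and $r=\|GJ\|+\frac12\lambda\|a\|_2$, and suppose that
\begin{equation}
\lambda<1,\qquad 2Kr<(1-\lambda)^2 .
\label{small}
\end{equation}
Then the sum of all trees in $W_V$ converges absolutely, uniformly in $V$, whatever the size of the remaining sources. When the cutoff is removed, each tree and the whole sum have finite limits, which do not depend on the sequence of cutoffs.
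\end{theorem}

Since (\ref{small}) can always be met by scaling $J$, $J_b$ and $h$, every Green function has a finite limit, provided the background $h$ has $\lambda(h)<\infty$.

\begin{proof}
By Theorem \ref{loops}, $W_V$ is the stationary value of the action with sources. The terms containing $\vf$ and $\bar c$ are linear in these fields and vanish at the stationary point. What remains are the terms with $J_A$, $J_c$, $\Omega$ and $L$. By (\ref{poinc}) they form a continuous polynomial in $\psi,c\in H\otimes\gl$. These two fields are determined by the equations of motion of $\vf$ and $\bar c$:
\begin{align}
\psi&=P\big[\,GJ+\chi+T\psi+\tfrac12B(\psi,\psi)+R'c\,\big],\nonumber\\
c&=P\big[\,\eta+T^*c+B(\psi,c)+C'\psi\,\big].
\label{eom}
\end{align}
Here
\begin{equation}
(\chi,u)=-\tfrac12\int\la u,[a\wedge a]\ra,\qquad (Tv,u)=\int\la u,[a\wedge*dv]\ra .
\end{equation}
The operators $R'$ and $C'$ come from the vertices with $\rho$ and $\hat k$, and the vector $\eta$ comes from $J_{\bar c}$ and $\hat k\,a$. All three are linear in the odd sources, and they are bounded by (\ref{poinc}) and the Cauchy--Schwarz inequality. The pointwise bound $|[\alpha\wedge\beta]|\le\kappa|\alpha||\beta|$ gives $\|\chi\|\le\frac12\lambda\|a\|_2$ and $\|T\|\le\lambda$. The trees are obtained by iterating (\ref{eom}).

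Consider first the trees for $\psi$ that contain no odd source. Since $\|P\|\le1$, the sum of their norms is majorized, term by term, by the iteration of the numerical equation $x=r+\lambda x+\frac12Kx^2$. Under (\ref{small}) this iteration converges to the smaller root, which satisfies
\begin{equation}
\lambda+Kx=1-\sqrt{(1-\lambda)^2-2Kr}<1 .
\label{ratio}
\end{equation}

A general tree contains a bounded number of odd sources. The paths joining them to the root form one of finitely many skeletons. Along each line of a skeleton one inserts any number of factors $T$, $T^*$ or $B(\psi_0,\cdot)$, where $\psi_0$ is a tree of the first kind. The sum of their norms is bounded by a geometric series with ratio (\ref{ratio}). This proves absolute convergence, with a majorant independent of $V$.

Each tree is a composition of bounded multilinear maps and projections $P$. When $P\to1$ strongly, it converges to the same expression with $P=1$. Dominated convergence gives the statement for the sum.
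\end{proof}

From now on we set $a=0$ and keep only the sources $J$ and $J_A$. With the cutoff removed, the expectation of the gauge field is $A=-*d\psi$, where
\begin{equation}
\psi=\sum_{n\ge1}\psi_n,\qquad\psi_1=GJ,\qquad\psi_n=\tfrac12\sum_{k=1}^{n-1}B(\psi_k,\psi_{n-k}).
\label{series}
\end{equation}
The term $\psi_n$ gives the connected function with one $A$ and $n$ fields $\vf$. Let $c_n=\frac1{n+1}\binom{2n}n$ be the Catalan numbers, for which $\sum_{n\ge0}c_n4^{-n}=2$.

\begin{theorem}\label{radius}
On every surface the series (\ref{series}) converges absolutely for
\begin{equation}
\|GJ\|\le r_*=\frac{\sqrt{2\pi}}\kappa .
\end{equation}
On every surface and for every $r>r_*$, there are smooth, compactly supported sources $J$ and $J_A$ with $\|GJ\|=r$ for which the series of $\int\la J_A\wedge*A\ra$ diverges.
\end{theorem}

\begin{proof}
Lemma \ref{wente} and induction give $\|\psi_n\|\le c_{n-1}(K/2)^{n-1}\|GJ\|^n$. Since $r_*=1/(2K)$, the first assertion follows.

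For the second, we rescale $\psi$ and $J$ so that $K=1$ and $r_*=\frac12$. Choose a unit vector $\omega\in\DD\otimes\gl$ with $\tau(\omega,\omega,\omega)\ge1-\ve$, and take $J=-t\Delta\omega$ and $J_A=-*d\omega$. The series in question is then the Taylor series in $t$ of $x=(\omega,\psi)$, where $\psi$ is the small solution of
\begin{equation}
\psi=t\omega+\tfrac12B(\psi,\psi).
\label{fold}
\end{equation}

Let $Q$ be the projection on $\omega^\perp$. From $\|B(\omega,\omega)\|\le1$ we get $\|QB(\omega,\omega)\|\le\sqrt{2\ve}$. For a unit vector $y\perp\omega$, add the inequalities $\tau(v,v,v)\le\|v\|^3$ for $v=\omega+y$ and $v=\omega-y$. For small $\ve$ this gives
\begin{equation}
\tau(\omega,y,y)\le\tfrac13\big(2^{3/2}-1+\ve\big)\le\tfrac23 .
\end{equation}
Hence, for $0\le x\le\frac54$, the self--adjoint operator $1-xQB(\omega,\cdot)$ on $\omega^\perp$ is bounded below by $\frac16$.

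Write $\psi=x\omega+y$ with $y\perp\omega$. The $Q$--component of (\ref{fold}) reads
\begin{equation}
y=\tfrac12\big[1-xQB(\omega,\cdot)\big]^{-1}\big(x^2QB(\omega,\omega)+QB(y,y)\big).
\end{equation}
For small $\ve$ the right hand side is a contraction on a ball of radius $O(\sqrt\ve)$. Its fixed point $y(x)$ is real analytic on $[0,\frac54]$ and vanishes at $x=0$. The remaining component of (\ref{fold}) is
\begin{equation}
t=t(x)=x-\tfrac12\tau(\psi,\psi,\omega)=x-\tfrac12x^2+O(\ve),
\end{equation}
uniformly on this interval.

We have $t(0)=0$, $t'(0)=1$ and, for small $\ve$, $t(1)>t(\frac54)$. So $t'$ has a first zero $x_*\in(0,\frac54)$, and $t_*=t(x_*)\le\frac12+O(\ve)$. The inverse function $x(t)$ is analytic on $[0,t_*)$, and its derivative tends to infinity as $t\to t_*$. Its Taylor series therefore diverges for $t>t_*$. It remains to choose $\ve$ so small that $t_*<r$, and to put $t=r$.
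\end{proof}

The sum of the series also has a non--perturbative meaning. At finite cutoff, with the weight $e^{i\Sigma/\hbar}$, integration over $\vf$ and the ghosts produces the measure
\begin{equation}
\det\big(1-PB(\psi,\cdot)\big)\;\delta\big(\psi-\tfrac12PB(\psi,\psi)-PGJ\big)\,d\psi ,
\end{equation}
in which the determinant is the Jacobian of the argument of $\delta$. Following Gribov \cite{gribov}, restrict it to the convex region where the Faddeev--Popov operator $1-PB(\psi,\cdot)$ is positive. If $\psi$ and $\psi'$ were two zeros of that argument in this region, the operator at their midpoint would annihilate $\psi-\psi'$. So there is at most one zero. For $\|GJ\|<r_*$ the sum of the cutoff series has norm less than $1/K$, and is therefore that zero. The restricted functional integral thus equals the sum of the perturbation series, with no remainder. Lemma \ref{wente} also shows that, without cutoff, the $L^2$ distance from the origin to the Gribov horizon among the fields $A=-*d\psi$ is exactly $\sqrt{8\pi}/\kappa$.

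We turn to local insertions. For $u,v\in H\otimes\gl$ one has $B(u,v)=-G[du\wedge dv]$, with $G$ acting by its kernel. To check this, pair both sides with a test form $\sigma$. The function $G\sigma$ is bounded, so by truncation it is a weak limit of uniformly bounded elements of $\DD\otimes\gl$, and for these the identity is the definition of $\tau$.

The terms of (\ref{series}) are therefore the usual position space integrals. A rooted binary tree with leaves at $p_1,\dots,p_n$ has $n-1$ vertices $x_v$, and its integrand is
\begin{equation}
I=\prod_v\,dG_{y_v}(x_v)\wedge dG_{y'_v}(x_v),
\end{equation}
where $y_v$ and $y'_v$ are the positions of the two children of $v$. A further propagator joins the top vertex to $A$. By (c) it is a bounded function once $A$ is smeared with $J_A$.

\begin{theorem}\label{points}
For every tree and all points $p_1,\dots,p_n$, distinct or not,
\begin{equation}
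\int_{\MM^{n-1}}|I|\le\gamma^{\,n-1}.
\label{tree}
\end{equation}
If $J$ is a $\gl$--valued measure with $\|J\|_1\le1/(2\kappa\gamma)$, the series for $A$ converges absolutely in $L^1_{loc}$. Its sum satisfies $[A\wedge A]\in L^1$ and, in the sense of distributions,
\begin{equation}
d*A=0,\qquad F=J-\varpi\textstyle\int J .
\label{final}
\end{equation}
\end{theorem}

\begin{proof}
The top vertex occurs in only one factor of $I$. By Lemma \ref{kernel} its integral is at most $\gamma$, wherever its children lie. Each child that is a vertex now occurs in only one factor, and repeating the step gives (\ref{tree}).

Write $\psi_n=G\sigma_n$, with $\sigma_1=J$ and $\sigma_n=-\frac12\sum_k[dG\sigma_k\wedge dG\sigma_{n-k}]$. Lemma \ref{kernel} and Tonelli's theorem give
\begin{equation}
\big\|[dG\sigma\wedge dG\sigma']\big\|_1\le\kappa\gamma\,\|\sigma\|_1\|\sigma'\|_1
\label{bil}
\end{equation}
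for all finite measures. Hence $\|\sigma_n\|_1\le c_{n-1}(\kappa\gamma/2)^{n-1}\|J\|_1^n$, and $\sigma=\sum\sigma_n$ converges in total variation. By (c), the series for $A=-*dG\sigma$ converges in $L^1_{loc}$. By (\ref{bil}), $\sigma=J-\frac12[dG\sigma\wedge dG\sigma]$, and the last assertion of Lemma \ref{kernel} gives $\int\sigma=\int J$. Now (\ref{final}) follows from (\ref{curv}).
\end{proof}

Taking $J=\sum_iX_i\delta_{p_i}$, we obtain the expectation of $A$ in the presence of exponentials of the operators $\la X_i,\vf(p_i)\ra$. Its series converges for $\sum_i|X_i|\le1/\kappa$ on every surface, and for $\sum_i|X_i|\le2/\kappa$ on hyperbolic ones, uniformly in the number and the positions of the points. For the planar propagator of \cite{ai,lmy} the same proof applies with $\gamma=\frac14$ and $\varpi=0$. We do not claim that these two radii are optimal.

In summary, the massless model is anomaly free and ultraviolet and infrared finite on every oriented surface, and its perturbation series converges with the radius given by Theorem \ref{radius}. These statements concern the expansion around the trivial connection with the zero modes held fixed. The integration over the moduli space of flat connections is a separate problem, which we have not treated.

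\end{document}
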